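\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\OC}{C_{\mathcal{O}/\mathcal{C}}}
\newcommand{\ID}{C_{\mathcal{I}/\mathcal{D}}}
\newcommand{\Cm}{C_{\mathfrak{m}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\begin{center}
{\Large\textbf{Extremal Cylinder Configurations:\\[.2cm] Platonic Compounds and Hidden Symmetry}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .5cm
\hfill {\sf Things are seldom what they seem.}

\hfill W. S. Gilbert, {\it H.M.S. Pinafore}

\vskip .5cm

\begin{abstract}\noindent
Ogievetsky and Shlosman attached to each dual pair of Platonic solids a configuration of equal cylinders touching the unit sphere. They proved that the tetrahedral one is rigid and conjectured the same for the other two. We settle this conjecture. It is false for the twelve cylinders of the pair octahedron/cube, which can be unlocked by a motion whose gain appears in the third order. It is true for the thirty cylinders of the pair icosahedron/dodecahedron. We also show that their construction, applied to any convex polyhedron with $N$ edges tangent to the sphere, never does better than $N$ parallel cylinders, and we find the cases of equality. Finally, we prove that the hidden Galois symmetry of the six-cylinder configuration $\Cm$ holds in all orders.
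\end{abstract}

\tableofcontents

\section{Introduction}

How thick can $N$ equal infinite cylinders be if they all touch the unit ball and no two of them overlap? The question goes back to Kuperberg \cite{K}. The obvious candidate is the \emph{ring} of parallel cylinders around a regular $N$-gon. For $N=6$ the ring has radius $1$, while the configuration $\Cm$ of Ogievetsky and Shlosman \cite{OS1} has radius
\[ r_{\mathfrak m}=\frac{3+\sqrt{33}}{8}\approx 1.093 . \]
In \cite{OS2} they proved that $\Cm$ is a strict local maximum of the radius. More recently, Mati\'c and Radoi\v{c}i\'c \cite{MR} excluded seven unit cylinders. Together with Spomer \cite{MRS}, they proved that the ring is optimal for $N=4$. Glazyrin \cite{G} showed that six cylinders have radius less than $1.252$.

\vskip .2cm
As in \cite{OS2}, we replace each cylinder by its generator tangent to the unit sphere $\mathbb{S}^2$. If $D$ is the smallest distance between the resulting lines, the largest admissible radius is $D/(2-D)$. The ring has $D=2\sin(\pi/N)$. A configuration of cylinders is \emph{rigid} if its only continuous motions without overlaps are rotations of the whole. It can be \emph{unlocked} if some such motion opens one of its contacts at once.

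\vskip .2cm
A second supply of extremal configurations was found in \cite{OS4}. Take a Platonic solid whose edges touch $\mathbb{S}^2$, turn every edge by an angle $\delta$ about the radius through its point of tangency, and choose $\delta$ to maximize $D$. The tetrahedron gives Kuperberg's configuration $O_6$, whose rigidity is the main result of \cite{OS3}. The pairs octahedron/cube and icosahedron/dodecahedron give configurations $\OC$ and $\ID$ of $12$ and $30$ lines. Ogievetsky and Shlosman conjectured that both are rigid, see \cite{OS4} and \cite[Section 2]{OS5}.

\vskip .2cm
We show that the two cases have opposite answers. The configuration $\ID$ is rigid, and the first differentials of the distances suffice to prove it. The configuration $\OC$ is not rigid. All of its $24$ contacts open along a curve on which their distances are constant to the second order. Thus the second order test of \cite{OS2} cannot succeed at this point.

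\vskip .2cm
The configurations $O_6$ and $\OC$ have exactly the same radius as the corresponding rings. We explain this by Euler's formula. The same argument shows that no polyhedron with edges tangent to the sphere, regular or not, beats the ring when its edges are turned in this way.

\vskip .2cm
Our last result concerns $\Cm$ itself. It was observed in \cite{OS2} that, after a rescaling of the variables, the first Taylor coefficients of the squared distances at $\Cm$ lie in $\mathbb{Q}[\sqrt5]$, and that Galois conjugation acts on them as an additional symmetry. Both facts were conjectured there to hold in all orders. We prove this, and identify the symmetry as a mirror reflection composed with the conjugation.

\vskip .2cm
We should say plainly what is not achieved. The central conjecture of \cite{OS1,OS2} is that $\Cm$ is a \emph{global} maximum. We do not prove it, and it remains open.

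\vskip .2cm
The tool behind the results on polyhedra is a factorization of the distance between two tangent lines in quaternion coordinates. Quaternions are also used for this problem in \cite{MRS}. Deducing rigidity from a positive dependence of differentials and a rank computation is a standard device in the theory of tensegrities \cite{RW}.

\vskip .2cm
Section \ref{manifold} contains the distance formulas, and Section \ref{results} states the three theorems on polyhedra. They are proved in Sections \ref{proofOC}, \ref{proofID} and \ref{proofmid}. Section \ref{hidden} treats the hidden symmetry.

\section{Configuration manifold}\label{manifold}

We describe a tangent line $\ell$ by its point of tangency $\bx$ and a unit direction $\xi$, and put $\eta=\bx\times\xi$. The group $SO(3)$ acts transitively on tangent lines, and the stabilizer of $\ell$ is generated by the half-turn about $\bx$. So a tangent vector to the manifold of configurations is a collection of angular velocities $\Omega_\ell\in\mathbb{R}^3$, one for each line.

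\vskip .2cm
We identify $\mathbb{R}^3$ with the imaginary quaternions and write $(a;y_1,y_2,y_3)$ for $a+y_1\qi+y_2\qj+y_3\qk$. A nonzero quaternion $q$ stands for the rotation $v\mapsto qvq^{-1}$, and $q\ell$ is the image of $\ell$. We expand $q$ in the frame of $\ell$:
\[ q=a+b\,\xi+c\,\eta+e\,\bx . \]
The other rotation taking $\ell$ to $q\ell$ is $q\bx=-e+c\,\xi-b\,\eta+a\,\bx$.

\begin{lemma}\label{dist}
Suppose that $\ell$ and $\ell'=q\ell$ are not parallel, and let $d$ be their distance. If $bc=0$ then $d=0$. Otherwise
\begin{equation}\label{fact}
\frac{4}{d^2}=\Bigl(1+\frac{a^2}{b^2}\Bigr)\Bigl(1+\frac{e^2}{c^2}\Bigr),
\end{equation}
and the differential of $\log d$ is $\frac12\,T(q)\cdot(\Omega_{\ell'}-\Omega_\ell)$, where
\begin{equation}\label{grad}
\begin{gathered}
T(q)=\Bigl(\frac ab-\frac ec\Bigr)\xi+\lambda(ae+bc)\,\eta+\lambda(be-ac)\,\bx,\\
\lambda=\frac{a}{b(a^2+b^2)}+\frac{e}{c(c^2+e^2)} .
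\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We may take $|q|=1$. The matrix of the rotation $q$ gives
\[ \xi\cdot\xi'=a^2+b^2-c^2-e^2,\qquad \eta\cdot\xi'=2(bc+ae),\qquad \xi\cdot\eta'=2(bc-ae). \]
Hence $|\xi\times\xi'|^2=4(a^2+b^2)(c^2+e^2)$, and
\[ d=\frac{|\det[\xi,\xi',\bx'-\bx]|}{|\xi\times\xi'|}=\frac{|\xi\cdot\eta'+\eta\cdot\xi'|}{|\xi\times\xi'|}=\frac{2|bc|}{\sqrt{(a^2+b^2)(c^2+e^2)}} . \]
This proves (\ref{fact}). To differentiate, we may keep $\ell$ fixed and put $\dot q=\frac12\Omega q$, where $\Omega=\Omega_{\ell'}-\Omega_\ell$. In the basis $\xi,\eta,\bx$,
\begin{align*}
2(a\dot b-b\dot a)&=\Omega\cdot(a^2+b^2,\ ae+bc,\ be-ac),\\
2(e\dot c-c\dot e)&=\Omega\cdot(-c^2-e^2,\ ae+bc,\ be-ac).
\end{align*}
Substitution into the logarithmic derivative of (\ref{fact}) gives (\ref{grad}).
\end{proof}

\begin{lemma}\label{ineq}
Let $|q|=1$, $\alpha=\arccos|a|$ and $\beta=\arccos|e|$. The distance $d$ between $\ell$ and $q\ell$ satisfies
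\[ \arcsin\frac d2\le\alpha+\beta-\frac\pi2 . \]
If $d>0$, equality implies $b^2\sin2\beta=c^2\sin2\alpha$.
\end{lemma}

\begin{proof}
Since $a^2+e^2\le1$, we have $\alpha+\beta\ge\pi/2$. This covers the case $d=0$. If the lines are parallel, we may assume $c=e=0$, replacing $q$ by $q\bx$ if necessary. Then $d=2\sin\alpha$ and $\beta=\pi/2$, so both claims hold. In the remaining case put
\[ \rho^2=b^2+c^2=1-a^2-e^2=-\cos(\alpha+\beta)\cos(\alpha-\beta). \]
We use $b^{-2}c^{-2}=\rho^{-2}(b^{-2}+c^{-2})$ in (\ref{fact}), and then the Cauchy--Schwarz inequality:
\[ \frac4{d^2}-1=\frac1{4\rho^2}\Bigl(\frac{\sin^22\alpha}{b^2}+\frac{\sin^22\beta}{c^2}\Bigr)\ge\frac{(\sin2\alpha+\sin2\beta)^2}{4\rho^4}=\tan^2(\alpha+\beta). \]
This is the required bound, and its equality case is the stated one.
\end{proof}

\section{The Platonic compounds}\label{results}

Call a convex polyhedron $\mathcal{P}$ \emph{midscribed} if all its edges touch $\mathbb{S}^2$. Let $\mathcal{P}_\delta$ be the configuration obtained by turning the line of each edge by the angle $\delta$ about the outward radius through its point of tangency. Up to a reflection, the configurations of \cite{OS4,OS5} are the following:
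\begin{itemize}
\item $O_6$ is $\mathcal{P}_{\pi/4}$ for the regular tetrahedron, and has $D=1$.
\item $\OC$ is $\mathcal{P}_{\delta_0}$ for the regular octahedron, where $\tan^2\delta_0=\sqrt3/2$.
\item $\ID$ is $\mathcal{P}_{\delta_1}$ for the regular icosahedron, where $\tan^2\delta_1\approx0.694356$ is a root of $5t^6-80t^5+190t^3-4t^2-84t+9$.
\end{itemize}

\subsection{Main results}

\begin{theorem}\label{thOC}
The configuration $\OC$ is not a local maximum of $D$. There is an analytic curve $C(\varepsilon)$ of configurations, with $C(0)=\OC$, such that
\[ D\bigl(C(\varepsilon)\bigr)=2\sin\frac{\pi}{12}\,\Bigl(1+\frac{21+11\sqrt3}{9\sqrt[4]{3}}\,\varepsilon^3+O(\varepsilon^4)\Bigr). \]
In particular, $\OC$ can be unlocked and is not rigid.
\end{theorem}

\begin{theorem}\label{thID}
The configuration $\ID$ is a strict local maximum of $D$ modulo rotations. More precisely, there is a constant $c>0$ such that every nearby configuration $\mathbf{m}$ satisfies
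\[ D(\mathbf{m})\le D(\ID)-c\,\operatorname{dist}\bigl(\mathbf{m},\,SO(3)\,\ID\bigr). \]
In particular, $\ID$ is rigid.
\end{theorem}

\subsection{Comparison with the ring}

Every combinatorial type of convex polyhedron has midscribed realizations \cite[Chapter 4]{Z}. The construction therefore gives far more than three families of configurations. None of them improves on the ring.

\begin{theorem}\label{thmid}
For every midscribed polyhedron $\mathcal{P}$ with $N$ edges and every $\delta$,
\[ D(\mathcal{P}_\delta)\le2\sin\frac\pi N . \]
Equality holds exactly when $\mathcal{P}_\delta$ is congruent to $O_6$ or to $\OC$.
\end{theorem}

\section{Proof of Theorem \ref{thOC}}\label{proofOC}

\subsection{Contacts}

Let $\ell=\ell_\delta$ be the tangent line with
\[ \bx=\tfrac1{\sqrt2}(1,1,0),\qquad \xi=\bigl(\tfrac1{\sqrt2}\cos\delta,\,-\tfrac1{\sqrt2}\cos\delta,\,\sin\delta\bigr). \]
It is preserved by the half-turn $h=\qi+\qj$. The configuration $\OC$ is the orbit of $\ell_{\delta_0}$ under the group $O$ of rotations of the octahedron. For a quaternion $(a;y_1,y_2,y_3)$ with $m:=y_1-y_2>0$ we have
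\begin{equation}\label{bce}
\begin{gathered}
b=\rho\cos\chi,\qquad c=\rho\sin\chi,\qquad e=\frac{y_1+y_2}{\sqrt2},\\
\text{where}\quad \rho^2=\frac{m^2}2+y_3^2,\qquad \chi=\delta-\arctan\frac{\sqrt2\,y_3}{m}.
\end{gathered}
\end{equation}

Take $\delta=\delta_0$. Four of the other eleven lines are in the same position relative to $\ell$ as $(1+\qi)\ell$. For them (\ref{fact}) gives $4/d^2=8+4\sqrt3$, that is,
\[ d=d_0:=2\sin\frac\pi{12}. \]
The remaining lines are represented by $(1;0,0,1)$, $(1;1,-1,1)$ and $(1;1,-1,-1)$, with two lines each, and by $(0;0,0,1)$. For these $e=0$, $bc\ne0$ and $4/d^2=1+a^2/b^2<10$. So they are not parallel to $\ell$, and their distances from $\ell$ remain well above $d_0$ after a small perturbation. Only the $24$ pairs $\{g\ell,\,g(1+\qi)\ell\}$, $g\in O$, matter. We call them contacts.

\subsection{A family with dihedral symmetry}

Let $H\subset O$ be the dihedral group of order $8$ generated by $1+\qk$ and $\qi$. It contains $h$. For small $u,v,w$ and $\delta$ close to $\delta_0$, put
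\[ Q=(1+u;\,1-u,\,v,\,w). \]
Consider the twelve lines of $H\ell_\delta\cup HQ\ell_\delta$. For $u=v=w=0$ and $\delta=\delta_0$ they form $\OC$.

\vskip .2cm
The contacts split into three orbits of $H$, which correspond to the coset representatives $g=1$, $1+\qi$ and $(1+\qi)h$. In our family these orbits are represented by the pairs
\[ \{\ell,\,Q\ell\},\qquad\{Q\ell,\,\qi\ell\},\qquad\{Q\ell,\,(1+\qk)Q\ell\}. \]
Their distances are those between $\ell$ and $Q^+\ell$, $Q^-\ell$, $Q^0\ell$, where
\begin{align*}
Q^+&=Q=(1+u;\,1-u,\,v,\,w),\\
Q^-&=\bar Q\,\qi=(1-u;\,1+u,\,-w,\,v),\\
Q^0&=\tfrac12\,h\bar Q(1+\qk)Qh^{-1}\\
&=\Bigl(1+u^2+\tfrac{v^2+w^2}2;\ 1-u^2+vw,\ w-v-u(v+w),\ -2u+\tfrac{v^2-w^2}2\Bigr).
\end{align*}
All three quaternions are close to $1+\qi$.

\subsection{Variation of one distance}

For a quaternion close to $1+\qi$, in the notation (\ref{bce}), set
\[ U=\log\frac a{\sqrt2\,\rho},\qquad V=\log\frac e\rho,\qquad z=(\chi-\delta_0)\tan\delta_0, \]
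and
\[ X=U+\log\frac{\cos\delta_0}{\cos\chi},\qquad Y=V+\log\frac{\sin\delta_0}{\sin\chi}. \]
These five quantities vanish at the unperturbed point. Formula (\ref{fact}) becomes
\[ \frac4{d^2}=\Bigl(1+(2+\sqrt3)\exp 2X\Bigr)\Bigl(1+\bigl(1+\tfrac2{\sqrt3}\bigr)\exp 2Y\Bigr). \]
We measure the distance by $\G=3(\sqrt3-1)\log(d_0/d)$. Up to terms of order four,
\begin{align*}
\G&=\sqrt3X+\tfrac32Y+\tfrac{\sqrt3-1}2X^2+\tfrac{9-3\sqrt3}8Y^2-\tfrac{3-\sqrt3}9X^3-\tfrac{2\sqrt3-3}4Y^3,\\
X&=U+z+\tfrac{3+2\sqrt3}6z^2+\tfrac{3+2\sqrt3}9z^3,\\
Y&=V-\tfrac2{\sqrt3}z+\tfrac{2+\sqrt3}3z^2-\tfrac{12+8\sqrt3}{27}z^3 .
\end{align*}

Now let the quaternion and $\delta$ depend on $\varepsilon$, and let a subscript $k$ denote the coefficient of $\varepsilon^k$. Then
\begin{equation}\label{G1}
\G_1=\sqrt3\,U_1+\tfrac32V_1,\qquad X_1=U_1+z_1,\qquad X_2=U_2+z_2+\tfrac{3+2\sqrt3}6z_1^2 .
\end{equation}
If $\G_1=0$, then $Y_1=-\frac2{\sqrt3}X_1$, and
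\begin{equation}\label{G2}
\G_2=\sqrt3X_2+\tfrac32Y_2+X_1^2=\sqrt3\,U_2+\tfrac32V_2+(2+\sqrt3)z_1^2+X_1^2 .
\end{equation}
If also $\G_2=0$, we eliminate $Y_2$ by (\ref{G2}) and obtain
\begin{equation}\label{G3}
\G_3=\sqrt3\,U_3+\tfrac32V_3+(4+2\sqrt3)z_1z_2-\tfrac{\sqrt3}9z_1^3+2X_1X_2+\tfrac{4\sqrt3}9X_1^3 .
\end{equation}

\subsection{The unlocking curve}

Let $\mu=3^{-1/4}$, so that $\mu^2=\sqrt3/3$. Consider the curve
\begin{equation}\label{curve}
\begin{aligned}
\delta&=\delta_0+\sqrt2\bigl(1+\tfrac1{\sqrt3}\bigr)\varepsilon,&\qquad u&=-\tfrac{1+\sqrt3}2\,\varepsilon+\mu\,\varepsilon^2,\\
v&=\varepsilon+\tfrac{4\sqrt3-3}6\,\varepsilon^2,& w&=\varepsilon-\tfrac{4\sqrt3-3}6\,\varepsilon^2 .
\end{aligned}
\end{equation}
For each of $Q^+,Q^-,Q^0$ we have $y_3=O(\varepsilon)$. Hence
\begin{gather*}
U=\log\frac am-\frac{y_3^2}{m^2}+O(\varepsilon^4),\qquad V=\log\frac{y_1+y_2}m-\frac{y_3^2}{m^2}+O(\varepsilon^4),\\
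z=(1+\sqrt3)\mu\,\varepsilon-\sqrt3\,\mu\,\frac{y_3}m+O(\varepsilon^3).
\end{gather*}
Substituting (\ref{curve}), we get the following coefficients.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 & Q^\pm & Q^0\\ \hline
U_1 & \mp\sqrt3 & 0\\
V_1 & \pm2 & 0\\
z_1 & \mu & -2\mu\\ \hline
U_2 & \frac{\sqrt3-9}6\pm2\mu & -\frac{4\sqrt3}3\\
V_2 & \frac{\sqrt3}3-3 & -\frac{8\sqrt3}3\\
z_2 & \pm\bigl(\frac72-\sqrt3\bigr)\mu & 2\\ \hline
U_3 & \mu\pm\frac{29\sqrt3-39}{12} & 2\sqrt3\,\mu\\
V_3 & 2\mu\pm\frac{19\sqrt3-5}6 & 4\sqrt3\,\mu\\ \hline
X_1 & \mu\mp\sqrt3 & -2\mu\\
X_2 & \frac{2\sqrt3-7}6\pm\bigl(\frac{11}2-\sqrt3\bigr)\mu & \frac{10-2\sqrt3}3
\end{array}
\]
By (\ref{G1}) and (\ref{G2}), $\G_1=\G_2=0$ for all three contacts. Taking the terms of (\ref{G3}) in order, with the first two grouped together, we find
\begin{align*}
\frac{\G_3^++\G_3^-}{\mu}&=(6+2\sqrt3)+0-\tfrac29+\tfrac{22-62\sqrt3}3+\bigl(\tfrac89+8\sqrt3\bigr)=14-\tfrac{32\sqrt3}3,\\
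\frac{\G_3^0}{\mu}&=(6+6\sqrt3)-(16+8\sqrt3)+\tfrac89-\tfrac{40-8\sqrt3}3-\tfrac{32}9=-26+\tfrac{2\sqrt3}3 .
\end{align*}
Therefore
\begin{equation}\label{sum}
\G_3^++\G_3^-+\G_3^0=-(12+10\sqrt3)\,\mu<0 .
\end{equation}

It remains to share this gain among the three contacts. Add $u_3\varepsilon^3$, $v_3\varepsilon^3$ and $w_3\varepsilon^3$ to $u$, $v$ and $w$. The coefficients $\G_3^+$, $\G_3^-$, $\G_3^0$ change by
\[ 2\sqrt3\,u_3+(3+\sqrt3)v_3,\qquad-2\sqrt3\,u_3-(3+\sqrt3)w_3,\qquad(3+\sqrt3)(w_3-v_3). \]
Every triple with sum zero arises in this way. So we can make each coefficient equal to one third of (\ref{sum}). On the corrected curve all $24$ contacts satisfy
\[ \log\frac d{d_0}=\frac{(12+10\sqrt3)\,\mu}{9(\sqrt3-1)}\,\varepsilon^3+O(\varepsilon^4)=\frac{21+11\sqrt3}9\,\mu\,\varepsilon^3+O(\varepsilon^4). \]
This proves Theorem \ref{thOC}.\ \rule{0.5em}{0.5em}

\section{Proof of Theorem \ref{thID}}\label{proofID}

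The decimals in this section are rounded values of explicit expressions. They serve only to check signs and strict inequalities, all of which hold with a wide margin.

\subsection{Contacts}

Put $\tau=(1+\sqrt5)/2$ and $\sigma=1/\tau$. The icosahedral group $G\cong\mathbb{A}_5$ consists of the rotations obtained from
\[ (1;0,0,0),\qquad q_1=(\tau;\sigma,0,1),\qquad q_2=(1;1,1,1) \]
by even permutations of the four coordinates and changes of sign. Those obtained from $(1;0,0,0)$ and $q_2$ form the tetrahedral subgroup $G_0\cong\mathbb{A}_4$.

Let $\ell$ be the line with $\bx=(0,0,1)$ and $\xi=(\cos\delta,\sin\delta,0)$. Its stabilizer is generated by $\qk$, and for $\delta=\delta_1$ its orbit is $\ID$. Now
\[ b=y_1\cos\delta+y_2\sin\delta,\qquad c=y_2\cos\delta-y_1\sin\delta,\qquad e=y_3 . \]
By (\ref{fact}), the distances $d_1$ and $d_2$ from $\ell$ to $q_1\ell$ and $q_2\ell$ satisfy
\begin{equation}\label{d12}
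\frac4{d_1^2}=\Bigl(1+\frac{\tau^4}{\cos^2\delta}\Bigr)\Bigl(1+\frac{\tau^2}{\sin^2\delta}\Bigr),\qquad\frac4{d_2^2}=1+\frac3{\cos^22\delta}.
\end{equation}
With $t=\tan^2\delta$, the equation $d_1=d_2$ reads
\[ (\sqrt5\,\tau^5t+3\tau^4)(1-t)^2=3t(1+t). \]
The norm of this cubic over $\mathbb{Q}$ is the sextic of Section \ref{results}, and $\tan^2\delta_1$ is a root of the cubic itself. From now on $\delta=\delta_1$, so that
\[ \cos\delta\approx0.76824,\qquad\sin\delta\approx0.64016,\qquad d_1=d_2\approx0.2072 . \]
Each of $q_1,q_2$ represents four lines. The other $21$ lines are represented by
\begin{gather*}
(\tau;0,1,\sigma),\quad(\sigma;0,\tau,1),\quad(0;1,0,0),\\
(\tau;1,\pm\sigma,0),\quad(\sigma;\tau,\pm1,0),\quad(1;\sigma,\pm\tau,0),
\end{gather*}
and (\ref{fact}) shows that they are at distance more than $0.4$ from $\ell$. So the contacts are the pairs $\{g\ell,gq_1\ell\}$ and $\{g\ell,gq_2\ell\}$, $g\in G$. We call them contacts of the first and of the second kind.

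\vskip .2cm
In the standard basis of $\mathbb{R}^3$, formula (\ref{grad}) gives
\begin{align*}
S&:=T(q_1)\approx(5.463,\ 2.715,\ -1.100),\\
T&:=T(q_2)\approx(-11.437,\ 2.638,\ 10.140).
\end{align*}

\subsection{Linear dependence of differentials}

We shall prove the following statement:
\begin{quote}
$(*)$ If the differentials of all $120$ contact distances are non-negative on a tangent vector $\Omega$, then $\Omega$ is an infinitesimal rotation of the whole configuration.
\end{quote}
This implies the theorem. Indeed, on the unit sphere of a complement to the infinitesimal rotations, the minimum of the $120$ differentials is then negative. By compactness it is bounded away from zero, and Taylor's formula gives the required estimate.

\vskip .2cm
Let $\Omega$ be as in $(*)$, and let $\widetilde\Omega$ be its average over $G$. The differentials are non-negative on $\widetilde\Omega$ too. The vector $\widetilde\Omega_\ell$ is fixed by $\qk$, so $\widetilde\Omega$ is a multiple of $\partial/\partial\delta$. By (\ref{d12}),
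\[ \frac{\partial\log d_1}{\partial\delta}\approx0.27>0,\qquad\frac{\partial\log d_2}{\partial\delta}\approx-10.8<0 . \]
Hence $\widetilde\Omega=0$. So the differentials of either kind have sum zero on $\Omega$, and therefore all of them vanish. By Lemma \ref{dist}, for every $g\in G$,
\begin{align}
gS\cdot(\Omega_{gq_1\ell}-\Omega_{g\ell})&=0,\label{first}\\
gT\cdot(\Omega_{gq_2\ell}-\Omega_{g\ell})&=0.\label{second}
\end{align}
It remains to solve this linear system.

\subsection{Contacts of the second kind}

The thirty lines split into five sextuples $gG_0\ell$, on which $G$ acts as the alternating group. Since $q_2\in G_0$, each equation (\ref{second}) involves a single sextuple. Put
\[ W=\begin{pmatrix}0&T_3&0\\T_1&0&0\\0&0&T_2\end{pmatrix}. \]

\begin{lemma}\label{flex}
The solutions of {\rm(\ref{second})} are parameterized, bijectively, by pairs of vectors $\omega_B,\nu_B\in\mathbb{R}^3$, one pair for each sextuple $B$, according to the rule
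\[ \Omega_{g\ell}=\omega_B+gWg^{-1}\nu_B\qquad\text{for }g\ell\in B . \]
\end{lemma}

\begin{proof}
By symmetry it is enough to treat the sextuple $G_0\ell$. The solutions for this sextuple form a representation of $G_0$. The complex irreducible representations of $G_0$ are three characters and the standard representation of dimension three. We find all equivariant maps from each of them to the space of solutions.

For a character, $\Omega_\ell$ must be fixed by $\qk$, so it is a multiple of $(0,0,1)$. The rotation $q_2$ permutes the basis vectors cyclically and sends $(0,0,1)$ to $(1,0,0)$. A nonzero solution would therefore force $\zeta T_1=T_3$ for a cube root of unity $\zeta$. This is impossible, as $|T_1|\ne|T_3|$.

An equivariant map from the standard representation has the form $\nu\mapsto(gZg^{-1}\nu)_{g\ell}$, where the matrix $Z=(z_{ij})$ commutes with the rotation $\qk=\operatorname{diag}(-1,-1,1)$. Its image consists of solutions exactly when the row vector $T$ annihilates $q_2Zq_2^{-1}-Z$. The matrices $I$ and $W$ have this property. Subtracting a multiple of $I$, we may assume $z_{33}=0$. The condition then reads
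\begin{gather*}
T_1z_{11}+T_2z_{21}=0,\qquad T_2z_{12}+T_3z_{22}=0,\\
T_2(z_{11}-z_{22})+T_3z_{21}-T_1z_{12}=0 .
\end{gather*}
Eliminating $z_{11}$ and $z_{22}$ leaves $(T_1T_3-T_2^2)(T_3z_{21}-T_1z_{12})=0$. Since $T_1T_3<0$, the solutions with $z_{33}=0$ form a line. So $I$ and $W$ form a basis of all solutions $Z$, and the lemma follows.
\end{proof}

\subsection{Contacts of the first kind}

Let $A=G_0\ell$ and $B=q_1A$. The rotation $q_1$ has the matrix
\[ R=\frac12\begin{pmatrix}1&-\tau&\sigma\\\tau&\sigma&-1\\\sigma&1&\tau\end{pmatrix}. \]
Put $\Delta=\omega_B-\omega_A$. By Lemma \ref{flex}, equation (\ref{first}) for $g=1$ is
\begin{equation}\label{AB}
S\cdot\Delta+P\cdot\nu_B-L\cdot\nu_A=0,
\end{equation}
where
\begin{align*}
L&=W^{\top}S\approx(-31.05,\ 55.40,\ -2.90),\\
P&=RW^{\top}R^{\top}S\approx(-14.47,\ 53.34,\ 36.67).
\end{align*}

The stabilizer of the pair $\{A,B\}$ in $G$ is dihedral of order six. Its elements of order three preserve both sextuples. Their axis is $n=(1,1,-1)$, because both $n$ and $R^\top n=(1,-1,-1)$ are threefold axes of $G_0$. Its half-turns exchange $A$ and $B$.

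Write each vector $y$ as $(y_\parallel,y_\perp)\in\mathbb{R}n\oplus n^\perp$. Identify $n^\perp$ with $\mathbb{C}$ so that one of these half-turns acts on it by conjugation. We have
\[ S\cdot n\approx9.28,\qquad(L-P)\cdot n\approx25.0,\qquad S\cdot(L-P)\approx-41.5 . \]
Consequently
\begin{equation}\label{nonzero}
S_\parallel\ne0,\qquad L_\parallel\ne P_\parallel,\qquad S_\perp\cdot(L-P)_\perp\approx-119\ne0 .
\end{equation}

The three images of (\ref{AB}) under the rotations about $n$ are together equivalent to
\[ S_\parallel\Delta_\parallel+P_\parallel\nu_{B\parallel}-L_\parallel\nu_{A\parallel}=0,\qquad\bar S_\perp\Delta_\perp+\bar P_\perp\nu_{B\perp}-\bar L_\perp\nu_{A\perp}=0 . \]
Applying the chosen half-turn, we also get
\[ -S_\parallel\Delta_\parallel+P_\parallel\nu_{A\parallel}-L_\parallel\nu_{B\parallel}=0,\qquad-S_\perp\Delta_\perp+P_\perp\nu_{A\perp}-L_\perp\nu_{B\perp}=0 . \]
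Elimination of $\Delta$ gives
\[ (P_\parallel-L_\parallel)(\nu_{A\parallel}+\nu_{B\parallel})=0,\qquad\zeta\,\nu_{B\perp}+\bar\zeta\,\nu_{A\perp}=0, \]
where $\zeta=S_\perp\bar P_\perp-\bar S_\perp L_\perp$. By (\ref{nonzero}), $\operatorname{Re}\zeta\ne0$ and $P_\parallel\ne L_\parallel$. Thus
\[ \nu_B=\mathcal{R}_{AB}\,\nu_A, \]
where $\mathcal{R}_{AB}$ reverses $n$ and rotates $n^\perp$. In particular $\det\mathcal{R}_{AB}=-1$. The group $G$ is transitive on ordered pairs of sextuples, so a relation of this form holds for every pair.

\vskip .2cm
Consider the set of values of $\nu_A$ over all solutions of (\ref{first}) and (\ref{second}). It is a $G_0$-invariant subspace of $\mathbb{R}^3$, hence either $0$ or $\mathbb{R}^3$. In the second case a third sextuple $C$ would give
\[ \mathcal{R}_{CA}\mathcal{R}_{BC}\mathcal{R}_{AB}=I, \]
although the left side has determinant $-1$. So all the vectors $\nu$ vanish. Since $S_\parallel$ and $S_\perp$ are nonzero, the equations above now give $\Delta=0$. By symmetry all five vectors $\omega$ coincide. This proves $(*)$ and Theorem \ref{thID}.\ \rule{0.5em}{0.5em}

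\section{Proof of Theorem \ref{thmid}}\label{proofmid}

\subsection{The inequality}

A \emph{corner} of $\mathcal{P}$ is a face together with one of its vertices. There are $2N$ corners. The two edge lines at a corner are related by two rotations about axes through the origin.

\vskip .2cm
First, both lines are tangent to the circle in which the plane of the face meets $\mathbb{S}^2$. The rotation about the axis of this circle by the exterior angle $2\alpha\in(0,\pi)$ of the corner takes one line to the other. The angles $2\alpha$ of each face add up to $2\pi$.

\vskip .2cm
Second, the edges at the vertex are generators of the circular cone tangent to $\mathbb{S}^2$ from that vertex. By convexity, the two edges of the corner are consecutive on this cone. So a rotation about the axis of the cone, by an angle $2\beta>0$, takes one line to the other. The angles $2\beta$ at each vertex add up to $2\pi$.

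\vskip .2cm
These two rotations are different. The first respects the orientation of the edges along the boundary of the face, and the second reverses it. Rotations commute with the turning of lines by $\delta$, so the same two rotations relate the corresponding lines of $\mathcal{P}_\delta$. If $q$ is the unit quaternion of the first, the second is $\pm q\bx$. Hence $|a|=\cos\alpha$ and $|e|=|\cos\beta|$. As $\arccos|\cos\beta|\le\beta$, Lemma \ref{ineq} gives
\begin{equation}\label{corner}
\arcsin\frac{D(\mathcal{P}_\delta)}2\le\alpha+\beta-\frac\pi2 .
\end{equation}
Let $\mathcal{P}$ have $f$ faces and $v$ vertices. We sum (\ref{corner}) over the corners and use Euler's formula:
\[ 2N\arcsin\frac{D(\mathcal{P}_\delta)}2\le\pi f+\pi v-\pi N=2\pi . \]

\subsection{The case of equality}

Suppose that equality holds. Then at every corner $\beta\le\pi/2$, $\alpha+\beta=\pi/2+\pi/N$, and Lemma \ref{ineq} is an equality. The axis of $q$ is orthogonal to the unturned edge, so $b^2:c^2=\sin^2\delta:\cos^2\delta$. Therefore
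\[ \sin^2\delta\,\sin2\beta=\cos^2\delta\,\sin2\alpha=\cos^2\delta\,\sin\Bigl(2\beta-\frac{2\pi}N\Bigr). \]
This is a nontrivial linear relation between $\sin2\beta$ and $\cos2\beta$, so it has at most one solution with $2\beta\in(0,\pi]$. Thus $\alpha$ and $\beta$ are the same at all corners.

Every face is then equiangular and has an inscribed circle, so it is a regular polygon with $\pi/\alpha$ sides. Every vertex has degree $\pi/\beta$. Hence $\mathcal{P}$ is a Platonic solid, and $\tan^2\delta=\sin2\alpha/\sin2\beta$.

\vskip .2cm
Dual solids give the same configurations, with $\delta$ shifted by $\pi/2$, and a change of the sign of $\delta$ is a reflection. For the tetrahedron we get $\tan^2\delta=1$, that is, $O_6$. For the octahedron we get $\tan^2\delta=\sqrt3/2$, that is, $\OC$. Both attain the bound. For the icosahedron we get $\tan^2\delta\approx0.911$. Then (\ref{d12}) gives $d_2<0.06<2\sin(\pi/30)$, so the bound is not attained.\ \rule{0.5em}{0.5em}

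\section{Hidden symmetry}\label{hidden}

\subsection{Galois symmetry in all orders}

We recall the setting of \cite{OS2}. The configuration $C_6(\varphi,\delta,\varkappa)$ consists of six lines, each turned by the angle $\delta$ from its meridian. Their points of tangency are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{lines}&\text{latitude}&\text{longitudes}\\ \hline
A,\ B,\ C&\varphi&\frac\pi6-\varkappa,\quad\frac{5\pi}6-\varkappa,\quad\frac{3\pi}2-\varkappa\\
D,\ E,\ F&-\varphi&\frac\pi2+\varkappa,\quad\frac{7\pi}6+\varkappa,\quad\frac{11\pi}6+\varkappa
\end{array}
\]
We write $J(\varphi,\delta,\varkappa)$ for the line with label $J$. The curve $C_{6,x}$, $0<x<1$, is given by
\begin{gather*}
\sin^2\varphi=\frac{4x(1-x^2)}{1+7x+4x^2},\qquad\tan^2\delta=\frac{(1-x)(1+3x)}{x(1+7x+4x^2)},\\
\tan^2\varkappa=\frac{(1-x)^2}{3\mathfrak{p}^2},\qquad\text{where}\quad\mathfrak{p}=\sqrt{\frac{(1+x)(1+3x)}3}.
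\end{gather*}
The signs of the angles will play no role. The configuration $\Cm$ corresponds to $x=1/2$, where $\mathfrak{p}=\sqrt5/2$.

\vskip .2cm
Let $x$ be rational and $\mathfrak{p}$ irrational. A bar will denote the conjugation $\mathfrak{p}\mapsto-\mathfrak{p}$ of $\mathbb{Q}[\mathfrak{p}]$. Choose nonzero constants
\begin{equation}\label{norm}
\vartheta_\varphi\in\mathbb{Q}\tan\varphi,\qquad\vartheta_\delta\in\mathbb{Q}\sqrt3\sin\varphi,\qquad\vartheta_\varkappa\in\mathbb{Q}\sqrt3 .
\end{equation}
For $\Cm$ these are rational multiples of $\sqrt6$, $\sqrt{11}$ and $\sqrt3$, so the normalization used in \cite{OS2} is of this form. For $s=(s_\varphi,s_\delta,s_\varkappa)$ put
\[ J[s]=J(\varphi+\vartheta_\varphi s_\varphi,\ \delta+\vartheta_\delta s_\delta,\ \varkappa+\vartheta_\varkappa s_\varkappa),\qquad s^*=(s_\varphi,-s_\delta,-s_\varkappa). \]
If the lines $J$ and $K$ are not parallel, let $F_{JK}(s,t)$ be the Taylor series of the squared distance between $J[s]$ and $K[t]$. This applies to all fifteen pairs of $\Cm$. Finally, let $\varsigma$ be the permutation $(B\,C)(D\,F)$.

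\begin{theorem}\label{galois}
All coefficients of $F_{JK}$ belong to $\mathbb{Q}[\mathfrak{p}]$, and
\[ \overline{F_{JK}}(s,t)=F_{\varsigma(J)\,\varsigma(K)}(s^*,t^*). \]
\end{theorem}

In the language of \cite{OS2}, the operator $\Pi_\varsigma$ permutes the full Taylor series of the squared distances. Hence the action of $\mathbb{D}_6$ found there in orders one and two extends to all orders. For general $x$ the statement appears in \cite{OS2} with a sketch of proof, which treats two of the distances and variations of $\delta$ only.

\vskip .2cm
\begin{proof}
Let $\varphi_1,\varphi_2$ be the latitudes of $J[s]$ and $K[t]$, let $T_1,T_2$ be the tangents of their turning angles, and let $\Lambda$ be the difference of their longitudes. The squared distance is \cite[Section 6.2]{OS2}
\[ \frac{\mathcal{N}^2}{(1+T_1^2)(1+T_2^2)-\mathcal{D}^2}, \]
where
\begin{align*}
\mathcal{N}={}&(T_1+T_2)\bigl(\cos\varphi_1\cos\varphi_2-(1-\sin\varphi_1\sin\varphi_2)\cos\Lambda\bigr)\\
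&-(1-T_1T_2)(\sin\varphi_1-\sin\varphi_2)\sin\Lambda,\\
\mathcal{D}={}&\cos\varphi_1\cos\varphi_2+(\sin\varphi_1\sin\varphi_2+T_1T_2)\cos\Lambda\\
&+(T_2\sin\varphi_1-T_1\sin\varphi_2)\sin\Lambda .
\end{align*}
Put $\kappa=\sqrt3\sin\varphi$. The numbers $\kappa^2$, $\sin^2\varphi$ and $\cos^2\varphi$ are rational. So $\mathcal{N}/\kappa$, $\mathcal{D}$ and $T_i^2$ are polynomials with rational coefficients in
\begin{equation}\label{five}
\frac{\sin\varphi_i}{\sin\varphi},\qquad\frac{\cos\varphi_i}{\cos\varphi},\qquad\frac{T_i}\kappa,\qquad\cos\Lambda,\qquad\frac{\sin\Lambda}{\sqrt3}.
\end{equation}

We expand these quantities by the addition formulas, using (\ref{norm}). The first two are power series with rational coefficients. The coefficients of $T_i/\kappa$ are polynomials over $\mathbb{Q}$ in
\[ \frac{\tan\delta}\kappa=\pm\frac{\mathfrak{p}}{2x(1+x)}\in\mathbb{Q}\,\mathfrak{p}. \]
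The angle $\Lambda$ is a sum of a multiple of $\pi/3$, of $0$ or $\pm2\varkappa$, and of $\vartheta_\varkappa(\pm s_\varkappa\pm t_\varkappa)$. So the coefficients of the last two quantities in (\ref{five}) are polynomials over $\mathbb{Q}$ in
\[ \cos2\varkappa\in\mathbb{Q}\qquad\text{and}\qquad\frac{\sin2\varkappa}{\sqrt3}\in\mathbb{Q}\,\mathfrak{p}. \]
The denominator has a nonzero constant term, because the lines are not parallel. Hence $F_{JK}$ has coefficients in $\mathbb{Q}[\mathfrak{p}]$.

The conjugation changes the signs of $\tan\delta/\kappa$ and of $\sin2\varkappa/\sqrt3$, and changes nothing else. So $\overline{F_{JK}}(s,t)$ is the Taylor series of the squared distance between
\[ J(\varphi+\vartheta_\varphi s_\varphi,\ -\delta+\vartheta_\delta s_\delta,\ -\varkappa+\vartheta_\varkappa s_\varkappa) \]
and the analogous line with label $K$. Now apply the reflection in the plane of the meridian $\pi/6$. It sends a longitude $\lambda$ to $\pi/3-\lambda$ and reverses turning angles. By the table, it takes $J(\varphi',\delta',\varkappa')$ to $\varsigma(J)(\varphi',-\delta',-\varkappa')$, for all values of the parameters. Thus it takes our two lines to $\varsigma(J)[s^*]$ and $\varsigma(K)[t^*]$. Reflections preserve distances, and the identity follows.
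\end{proof}

\subsection{Discussion}

The proof shows where the hidden symmetry comes from. The ring of six lines has mirror symmetries, and the deformation $C_{6,x}$ breaks them. At a rational point of the curve with irrational $\mathfrak{p}$, the mirror image of $C_{6,x}$ is also its Galois conjugate. The reflection and the conjugation each move the configuration, while their composition returns it to itself.

\end{document}
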